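# Varieties of positive MV-algebras by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbadini, Aglianò and Fioravanti proved that the varieties of positive MV-algebras are exactly those generated by finitely many reducts of finite MV-chains. They also determined the almost minimal varieties of MV-monoids. We derive both theorems from the axioms by one short argument: an ultraproduct gives a uniform gap around 0 and 1, and the pigeonhole principle turns this gap into finiteness. The argument also gives shorter equational bases.

## 1. Statements and previous work

Put
$$\sigma(x,y,z)=(x\oplus y)\odot((x\odot y)\oplus z),\qquad \sigma'(x,y,z)=(x\odot y)\oplus((x\oplus y)\odot z).$$
An *MV-monoid* [1] is a bounded distributive lattice with two commutative monoid structures $(\oplus,0)$ and $(\odot,1)$, both distributing over $\vee$ and $\wedge$, such that
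$$\sigma(x,y,z)=\sigma'(y,z,x),\qquad \sigma'(x,y,z)=\sigma(y,z,x),$$
$$(x\odot y)\oplus z=\sigma(x,y,z)\vee z,\qquad (x\oplus y)\odot z=\sigma'(x,y,z)\wedge z.$$
The axioms are invariant under the *duality* that exchanges $(\vee,\oplus,0)$ with $(\wedge,\odot,1)$. We write $m\cdot x$ for the $m$-fold $\oplus$-sum and $x^m$ for the $m$-fold $\odot$-product.

A *positive MV-algebra* is a $\{\vee,\wedge,\oplus,\odot,0,1\}$-subreduct of an MV-algebra. We use two standard facts about these algebras (see [2] and [5, Chapter 1]): they are MV-monoids, and they satisfy
$$x\oplus x=x\iff x\odot x=x.\tag{1}$$

For $n\ge1$, let $L_n$ be the positive MV-algebra $\{0,\frac1n,\dots,1\}$, with $x\oplus y=\min(x+y,1)$ and $x\odot y=\max(x+y-1,0)$. Let $C^\Delta$ be the MV-monoid $0<\varepsilon<1$ with $\varepsilon\oplus\varepsilon=\varepsilon$ and $\varepsilon\odot\varepsilon=0$, and let $C^\nabla$ be its dual. These are called Ł$_n^+$, $C_2^\Delta$ and $C_2^\nabla$ in [3]. We write $\mathcal V(K)$ for the variety generated by $K$.

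For $m\ge 1$ and $k\ge2$, consider the identities
$$E_m:\quad (m\cdot x)^2=m\cdot x\quad\text{and}\quad 2\cdot(x^m)=x^m,$$
$$D_{m,k}:\quad m\cdot\big(((k-1)\cdot x)^k\big)=(k\cdot x)^m.$$

**Theorem 1.** *For a variety $\mathcal V$ of MV-monoids, the following are equivalent.*

- (a) *$\mathcal V$ consists of positive MV-algebras.*
- (b) *$\mathcal V$ contains neither $C^\Delta$ nor $C^\nabla$.*
- (c) *$\mathcal V$ is generated by finitely many of the $L_n$.*
- (d) *$\mathcal V$ is generated by finitely many finite positive MV-algebras.*
- (e) *$\mathcal V$ satisfies $E_m$ for some $m$.*

**Theorem 2.** *The map $I\mapsto\mathcal V_I=\mathcal V(L_n:n\in I)$ is a bijection from the finite divisor-closed sets of positive integers onto the varieties of positive MV-algebras, and $L_n\in\mathcal V_I$ if and only if $n\in I$. If $I\neq\emptyset$ and $m=\max I$, then $\mathcal V_I$ is axiomatized within MV-monoids by $E_m$ and the $D_{m,k}$ with $2\le k\le m$, $k\notin I$.*

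**Theorem 3.** *The least nontrivial variety of MV-monoids is $\mathcal V(L_1)$. Its covers (the almost minimal varieties) are exactly $\mathcal V(C^\Delta)$, $\mathcal V(C^\nabla)$ and $\mathcal V(L_p)$ for $p$ prime, and these are pairwise distinct. The first two are axiomatized within MV-monoids by $x\oplus x=x$ and by $x\odot x=x$, respectively.*

### What was known

The equivalence of (a), (c) and (d) and the list in Theorem 3 are the two main results of Abbadini, Aglianò and Fioravanti [3, §§7 and 4]. They also obtained the axioms in Theorem 3, and Theorem 2 with a longer basis [3, §§7–8]. Their identities $D_{m,k}$ are adapted from Di Nola and Lettieri [6]. Earlier, Poiger [7] showed that $\mathcal V(L_n)=\mathbf{ISP}(L_n)$, and $C^\Delta$ was used in [2] to show that positive MV-algebras do not form a variety.

The only previous proof of the classification that I know is the one in [3]. It has five stages:

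1. Pass to lattice-ordered monoids through the categorical equivalences of [1, 2], and transfer congruences and subdirect irreducibility.
2. Prove a Hölder-type theorem, giving a homomorphism to $\mathbb R$.
3. Prove that this homomorphism is injective, using two constructions of noncancellative quotients to handle rational and irrational values.
4. Prove that subalgebras of $\mathbb R$ are dense or discrete. Then use limits of sequences to exclude dense subalgebras and infinite families of finite chains.
5. Apply Jónsson's lemma for the converse.

### What is new

The new step is Lemma 3 below, together with the decision to obtain a uniform bound *before* analysing any individual algebra. One pigeonhole argument then gives cancellation, rationality and bounded size together. This replaces stages 2–4. The identities $E_m$ make the converse a consequence of the forward direction, which removes stage 5.

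Of stage 1 we need only Lemmas 1 and 2. These are known, and we prove them in full. Lemma 1 is due to Abbadini [1, Appendices B and C], following Repnitskii [8], and our proof is a condensed version of that method. Lemma 2 is Chang's addition with carry [4], performed without negation.

Besides the two facts about MV-algebras quoted above, we use only elementary universal algebra, Łoś's theorem, and the fact that homomorphisms to $\{0,1\}$ separate the points of a bounded distributive lattice.

Conditions (b) and (e) are not stated in [3]. In Theorem 2, the two identities $E_m$ replace $2\operatorname{lcm}(I)+1$ identities of the basis given there.

## 2. Three lemmas

In an MV-monoid, $\oplus$ and $\odot$ are monotone by distributivity, so $x\odot y\le x\le x\oplus y$. The term $\sigma(x,y,z)$ is symmetric in $x,y$ by definition, and in $y,z$ by the first axiom. Hence $\sigma$ is fully symmetric, $\sigma'=\sigma$, and
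$$(x\odot y)\oplus z=\sigma(x,y,z)\vee z,\qquad (x\oplus y)\odot z=\sigma(x,y,z)\wedge z.\tag{2}$$

Call an MV-monoid *linear* if it is nontrivial, totally ordered, and satisfies
$$x\oplus y=1\quad\text{or}\quad x\odot y=0\qquad\text{for all }x,y.$$

**Lemma 1.** *Every MV-monoid $A$ is a subdirect product of linear ones.* (The trivial algebra is the empty product.)

*Proof.* Let $T$ be the set of all translations $x\mapsto x\oplus t$ and $x\mapsto x\odot t$, for $t\in A$. They preserve $\vee$ and $\wedge$, and they include the identity map. Moreover, $T$ is closed under pointwise binary joins. For translations of the same kind this is distributivity, and otherwise the $\oplus$-translation is the larger one.

For a bounded-lattice homomorphism $h:A\to\{0,1\}$, define a lattice congruence by
$$a\sim b\iff h(f(a))=h(f(b))\text{ for all }f\in T.$$
To see that $\sim$ respects $\oplus$ and $\odot$, we check that $h(f(g(a)))$ depends only on the class of $a$, for all $f,g\in T$. If $f$ and $g$ are of the same kind, then $f\circ g\in T$. Otherwise, by (2), $f(g(a))$ is $\sigma(a,s,t)\vee t$ or $\sigma(a,s,t)\wedge t$ for fixed $s,t$. By (2) and the symmetry of $\sigma$,
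$$h(\sigma(a,s,t))=\begin{cases}h((s\odot t)\oplus a)&\text{if }h(a)=0,\\ h((s\oplus t)\odot a)&\text{if }h(a)=1,\end{cases}$$
which depends only on the class of $a$.

The maps $h$ separate points and ${\sim}\subseteq\ker h$. So $A$ is a subdirect product of the nontrivial quotients $A/{\sim}$, and it remains to show that each is linear. Passing to the quotient, assume that $\sim$ is equality. Comparing $a$ with $a\wedge b$ gives
$$a\not\le b\ \Longrightarrow\ h(f(a))=1\text{ and }h(f(b))=0\text{ for some }f\in T.\tag{3}$$

Suppose that $a$ and $b$ are incomparable. Choose $f,g\in T$ with $h(f(a))=h(g(b))=1$ and $h(f(b))=h(g(a))=0$, and put $u=f\vee g\in T$. Then
$$u(a)\wedge u(b)=u(a\wedge b)\le f(b)\vee g(a).$$
Applying $h$ gives $1\le0$. So $A$ is a chain.

Finally, suppose that $x\odot y\ne0$ and $x\oplus y\ne1$. By (3) there is $z$ with $h((x\odot y)\oplus z)=1$ and $h(z)=0$. (If (3) supplies a $\odot$-translation, then $h(x\odot y)=1$ and $z=0$ works.) Dually, there is $w$ with $h((x\oplus y)\odot w)=0$ and $h(w)=1$. Since $A$ is a chain, $z<w$. But (2) gives $h(\sigma(x,y,z))=1$ and $h(\sigma(x,y,w))=0$, contradicting monotonicity. ∎

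**Lemma 2.** *Let $A$ be linear. There is a totally ordered commutative monoid $M$, with monotone addition and with $\mathbb Z$ as an ordered submonoid, such that $A$ is the interval $[0,1]$ of $M$ and*
$$x\oplus y=\min(x+y,1),\qquad x\odot y=\max(x+y-1,0).\tag{4}$$
*Every $a\in M$ has an integer part $\lfloor a\rfloor\in\mathbb Z$, with $\lfloor a\rfloor\le a<\lfloor a\rfloor+1$, and*
$$\lfloor a+b\rfloor-\lfloor a\rfloor-\lfloor b\rfloor\in\{0,1\}.\tag{5}$$

*Proof.* Order $M=\mathbb Z\times(A\setminus\{1\})$ lexicographically, and add with carry:
$$(i,x)+(j,y)=\begin{cases}(i+j,\ x\oplus y)&\text{if }x\oplus y<1,\\ (i+j+1,\ x\odot y)&\text{if }x\oplus y=1.\end{cases}$$
This operation is commutative, with neutral element $(0,0)$.

For associativity, write $\sigma=\sigma(x,y,z)$. If $x\oplus y<1$, then $x\odot y=0$, so $\sigma=(x\oplus y)\odot z<1$. If $x\oplus y=1$, then $\sigma=(x\odot y)\oplus z$. In both cases, with $s=i+j+k$,
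$$((i,x)+(j,y))+(k,z)=\begin{cases}(s,\ x\oplus y\oplus z)&\text{if }x\oplus y\oplus z<1,\\ (s+1,\ \sigma)&\text{if }x\oplus y\oplus z=1,\ \sigma<1,\\ (s+2,\ x\odot y\odot z)&\text{if }x\oplus y\oplus z=1,\ \sigma=1.\end{cases}$$
This is symmetric in the three summands, so addition is associative.

For monotonicity, add $(j,y)$ to both sides of $(i,x)\le(i',x')$. If $i=i'$, a carry for $x$ forces a carry for $x'$, and the inequality is preserved because $\oplus$ and $\odot$ are monotone. If $i<i'$, then $x\odot y\le y\le x'\oplus y$ gives
$$(i,x)+(j,y)\le(i+j+1,y)\le(i'+j,y)\le(i',x')+(j,y).$$

Identify $i\in\mathbb Z$ with $(i,0)$, each $x\in A\setminus\{1\}$ with $(0,x)$, and $1\in A$ with $(1,0)$. Then $\lfloor(i,x)\rfloor=i$, and (4) and (5) follow directly from the definition of addition and linearity. ∎

The monoid $M$ need not be cancellative. However, integers are invertible, so adding an integer is an order automorphism. We write $ma$, without a dot, for an $m$-fold sum in $M$.

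The key lemma is Dirichlet's pigeonhole argument. We apply it to integer parts, so that only integers have to be subtracted.

**Lemma 3.** *Let $A$ be linear and $m\ge1$. Suppose that $m\cdot x=1$ for all $x\ne0$, and $x^m=0$ for all $x\ne1$. Then $A\cong L_n$ for some $n\le m$.*

*Proof.* Take $M$ from Lemma 2. By (4) and induction, for $x\in A$ we have
$$m\cdot x=\min(mx,1),\qquad x^m=\max(m(x-1)+1,0).$$
Hence, for $b\in M$, $b>0$ implies $mb\ge1$, and $b<0$ implies $mb\le-1$. Indeed, for $-1<b<1$ this is the hypothesis applied to $x=b$ or to $x=b+1$, and for other $b$ it follows from monotonicity.

Put $q=m+1$. If $b>0$ then $qb\ge1+b>1$, and if $b<0$ then $qb\le-1+b<-1$. Thus
$$-1\le qb\le1\ \Longrightarrow\ b=0.\tag{6}$$

Let $a\in M$. Two of the $q+1$ integers $\lfloor iqa\rfloor$, $0\le i\le q$, are congruent modulo $q$. Say
$$\lfloor jqa\rfloor-\lfloor iqa\rfloor=qp,\qquad p\in\mathbb Z,\quad k=j-i\in\{1,\dots,q\}.$$
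By (5), $\lfloor kqa\rfloor$ is $qp-1$ or $qp$. So $-1\le q(ka-p)<1$, and (6) gives $ka=p$.

Consequently every $a\in M$ has an inverse, namely $(k-1)a-p$, and $q!\,a\in\mathbb Z$. So $M$ is a totally ordered group, and $a\mapsto q!\,a$ embeds it in the ordered group $\mathbb Z$. Therefore $M$ is infinite cyclic. If $e$ is its positive generator and $1=ne$, then $A\cong L_n$ by (4). Finally, $me\ge1$ gives $n\le m$. ∎

## 3. Proof of Theorem 1

**(a) ⇒ (b).** Both $C^\Delta$ and $C^\nabla$ violate (1).

**(b) ⇒ (a) and (c).** We claim that there is a single $m$ such that $m\cdot x=1$ for every nonzero $x$ in every linear member of $\mathcal V$.

Otherwise, for each $m\ge1$ choose a linear $A_m\in\mathcal V$ and a nonzero $x_m\in A_m$ with $m\cdot x_m<1$. A nonprincipal ultraproduct of the $A_m$ is linear and belongs to $\mathcal V$. In it, the class $e$ of $(x_m)$ satisfies $0<k\cdot e<1$ for all $k\ge1$. By linearity, $(i\cdot e)\odot(j\cdot e)=0$ for all $i,j\ge1$. So
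$$\{0,1\}\cup\{k\cdot e:k\ge1\}$$
is a subalgebra, and sending every $k\cdot e$ to $\varepsilon$ maps it homomorphically onto $C^\Delta$. This contradicts (b), and the claim follows.

Dually, since $C^\nabla\notin\mathcal V$, we can enlarge $m$ so that also $x^m=0$ for every $x\neq1$ in every linear member of $\mathcal V$. By Lemma 3, each linear member is isomorphic to one of $L_1,\dots,L_m$. By Lemma 1, every member of $\mathcal V$ is a subdirect product of such chains, which belong to $\mathcal V$. This gives both (a) and (c).

**(c) ⇒ (d).** This is immediate.

**(d) ⇒ (e).** In a finite MV-monoid, the monotone sequences $(k\cdot x)_k$ and $(x^k)_k$ are eventually constant. So for large $m$, in each of the finitely many generators, every $m\cdot x$ is $\oplus$-idempotent and every $x^m$ is $\odot$-idempotent. By (1), the generators satisfy $E_m$.

**(e) ⇒ (b).** In $C^\Delta$ we have $(m\cdot\varepsilon)^2=0\ne\varepsilon=m\cdot\varepsilon$. Dually, the second identity of $E_m$ fails in $C^\nabla$. ∎

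## 4. Proof of Theorem 2

We first evaluate the identities in $L_n$. If $n>m$, then $m\cdot\frac1n$ lies strictly between $0$ and $1$, so $E_m$ fails.

If $n\le m$, then $m\cdot y$ is the indicator function of $y>0$, and $y^m$ is the indicator function of $y=1$. So $E_m$ holds. Moreover, $y^k>0$ exactly when $y>\frac{k-1}k$. Hence the left side of $D_{m,k}$ is the indicator function of $x>\frac1k$, and the right side is that of $x\ge\frac1k$. So $D_{m,k}$ holds exactly when $\frac1k\notin L_n$, that is, when $k\nmid n$.

Now let $I\neq\emptyset$, and let $\mathcal W$ be the variety defined by the proposed axioms. Then $L_n\in\mathcal W$ exactly when $n\le m$ and all divisors of $n$ lie in $I$, that is, when $n\in I$. By (e) ⇒ (c), $\mathcal W$ is generated by the $L_n$ that it contains. Hence $\mathcal W=\mathcal V_I$.

Thus $I=\{n:L_n\in\mathcal V_I\}$. This also holds for $I=\emptyset$, where $\mathcal V_I$ is trivial, so $I\mapsto\mathcal V_I$ is injective. Its image is as stated by Theorem 1, because $L_d$ is a subalgebra of $L_n$ whenever $d\mid n$. ∎

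## 5. Proof of Theorem 3

Every nontrivial MV-monoid has the subalgebra $\{0,1\}\cong L_1$. So $\mathcal V(L_1)$ is the least nontrivial variety. Each listed variety contains it properly, since each listed generator fails $x\oplus x=x$ or $x\odot x=x$.

Let $\mathcal V\supsetneq\mathcal V(L_1)$. If $\mathcal V$ contains neither $C^\Delta$ nor $C^\nabla$, then by Theorem 1 it contains some $L_n$ with $n>1$, and hence $L_p$ for a prime $p\mid n$. So $\mathcal V$ contains a listed variety.

The listed varieties are pairwise incomparable. Among their generators, only $C^\Delta$ satisfies $x\oplus x=x$, and only $C^\nabla$ satisfies $x\odot x=x$. By Theorems 1 and 2, $\mathcal V(L_p)=\mathcal V_{\{1,p\}}$ contains no listed generator other than $L_p$. It follows that the listed varieties are exactly the covers of $\mathcal V(L_1)$.

For the axioms, by Lemma 1 and duality it suffices to show that every linear $A$ satisfying $x\oplus x=x$ belongs to $\mathcal V(C^\Delta)$. In $A$,
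$$x\vee y\le x\oplus y\le(x\vee y)\oplus(x\vee y)=x\vee y.$$
So $\oplus=\vee$, and linearity gives $x\odot y=0$ whenever $x,y<1$. Hence, for each $c<1$, the map sending $[0,c]$ to $0$, the open interval $(c,1)$ to $\varepsilon$, and $1$ to $1$ is a homomorphism $A\to C^\Delta$. It separates $c$ from every larger element. So $A$ embeds in a power of $C^\Delta$. ∎
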